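# Ordinal Agreement under Correlated Signals and Joint Deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Feng, Schoenebeck and Yu elicit rankings without ground truth by paying agents for Kendall tau agreement. In Bayesian stochastically order consistent (SOC) models, they prove that truth-telling beats every unilateral deviation in stochastic dominance, and every index-equivariant joint deviation in expectation. We strengthen both guarantees. First, we replace Bayesian SOC by a strictly weaker condition. It is necessary and sufficient for truth-telling to be stochastically dominant under all monotone agreement scores, and it covers affiliated (MTP₂) signals. Second, when each agent is scored against one random peer, the truthful payment stochastically dominates the payment under every index-equivariant joint deviation, even conditional on the agent's signal. The proof rests on a two-sided rearrangement inequality for the Bruhat order, obtained by the polynomial method. This second guarantee fails if scores are summed over several peers or if reports are coarser than full rankings. Finally, we show that bucket orders are the only neutral ordinal targets that any mechanism can elicit in all Bayesian SOC models.

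## 1 Introduction

Reviewers, graders and annotators are often asked to rank items whose true order will never be observed. A designer can still pay them for agreeing with one another. Chen, Feng, Schoenebeck and Yu [6] give a strong justification for doing so. In their Bayesian SOC models, the Kendall tau score of a truthful ranking first-order stochastically dominates that of any misreport, provided the peers are truthful [6, Theorem 3.4]. Honesty is therefore an equilibrium for all increasing utility functions.

Two gaps remain. The first concerns information. Bayesian SOC requires signals to be independent given one vector of item qualities. Evaluators who share a background may also share their errors, and [6] asks whether conditions such as multivariate total positivity would suffice.

The second concerns coordination. When several agents deviate together, the guarantee of [6, Theorem 3.10] compares only expected payments. An agent who is risk averse, or who needs to reach a threshold, might prefer a dishonest profile.

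**Contributions.** We address both gaps.

1. *An exact condition for unilateral deviations.* We introduce *local order consistency*. It holds if and only if truth-telling is weakly stochastically dominant under every monotone agreement score (Theorem 3.1). These scores include Kendall tau and Spearman agreement, aggregated over peers by any nondecreasing function. The condition holds for Bayesian SOC models and for affiliated signals. This strictly extends the main theorem of [6] and answers their question on total positivity for independently drawn items.

2. *Stochastic dominance over joint deviations.* Score each agent against one random peer. Then the truthful profile stochastically dominates every profile in which the peers' strategies ignore item labels, for every agent and every signal (Theorem 3.5). Only global reversal ties with it. This one statement implies both stochastically dominant truthfulness and strong truthfulness, and its hypothesis involves only two agents at a time.

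3. *Limits.* Joint dominance is false for the sum over all peers whenever there are at least three agents (Proposition 3.8). It extends to subset assignments, where its hypothesis is also necessary (Theorem 4.1), but not to coarser bucket orders (Proposition 4.3). The extension to other partial-order targets raised in [6, Section 4.2] is impossible for neutral targets, under any mechanism (Theorem 4.4).

### 1.1 Relation to Prior Work

Peer prediction was introduced by Miller, Resnick and Zeckhauser [11]. Strong truthfulness is studied in [14], and stochastically dominant truthfulness is due to Zhang, Xu, Pennock and Schoenebeck [15]. Any guarantee in expectation becomes a dominance guarantee if the score is rounded to a binary lottery [11, 15], but rounding can greatly reduce sensitivity to effort [15]. Our results concern the unrounded score.

The closest work is [6], from which we take the model, the Kendall tau score, scoring against a random peer, and the decomposition of peer signals into magnitude and alignment. Their correction path swaps items that are adjacent in the *report*. Ours swaps items that are adjacent in the *signal*, which is what leads to an exact condition.

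Neutral SOC kernels are strict versions of the functions decreasing in transposition of Hollander, Proschan and Sethuraman [7]. Stochastic comparisons of rank statistics under positive dependence are also classical [13]. For MTP₂ densities [9] we use the standard derivation of Holley's inequality [8] from the four functions theorem [1]. Our classification of targets combines the convexity of level sets in property elicitation [10] with the geometry of convex rank tests [12].

The algebraic tools behind our rearrangement inequality are known. Lemma 3.7 describes the Kostant polynomials [2, 3], and the resulting dimension count on Bruhat intervals underlies Carrell's description of the cohomology of Schubert varieties [5]. We include elementary proofs. To our knowledge, the inequality itself (Lemma 3.6) is new.

**Paper organization.** Section 2 gives the model. Section 3 treats full rankings, and Section 4 treats other report formats. Deferred proofs are in the appendices.

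## 2 Problem Formulation

There are $M\ge2$ items and $N\ge2$ agents, so each agent has $m=N-1$ peers. A ranking $r\in\mathfrak S_M$ gives item $i$ the rank $r(i)$. Products of permutations are compositions. We write $e$ for the identity, $t_k$ for the transposition $(k\ \,k{+}1)$, and $\omega(k)=M+1-k$ for the reversal.

Let $\ell(g)$ be the number of inversions of $g$. The Kendall tau distance and score are
$$d_\tau(r,s)=\ell(sr^{-1}),\qquad \tau(r,s)=\binom M2-2d_\tau(r,s).$$

The *Bruhat order* on $\mathfrak S_M$ is generated by the relations $g<g\,(k\ l)$ for $k<l$ and $g(k)<g(l)$. We use two standard facts [4, Chapter 2]. The function $\ell$ is strictly increasing in this order. The *lifting property* [4, Proposition 2.2.7] states that
$$g\le\pi,\quad gt_k>g,\quad \pi t_k<\pi\quad\Longrightarrow\quad gt_k\le\pi\ \text{ and }\ g\le\pi t_k. \tag{1}$$
A *lower set* is a set that is closed downward.

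### 2.1 Order Consistent Models

Each agent observes a signal in $\mathcal X$. This is a set of vectors with $M$ distinct entries from a totally ordered set, closed under permuting coordinates. Let $\mathrm{ord}(x)$ rank the entries of $x$ in increasing order, and let $\sigma_{ij}x$ exchange entries $i$ and $j$.

An *information structure* is a joint density $p(x_1,\dots,x_N)$ with respect to the product of $N$ copies of a permutation-invariant measure on $\mathcal X$. "Almost every" refers to this measure. We condition only on signals of positive, finite marginal density.

**Example 2.1 (Strict Bayesian SOC [6]).** A state $\theta$ with distinct entries is drawn from an exchangeable prior $\mu$. Given $\theta$, signals are independent with densities $P_n(x\mid\theta)$ that are invariant under a common relabeling of $x$ and $\theta$. Moreover, $P_n(x\mid\theta)>P_n(\sigma_{ij}x\mid\theta)$ whenever $x$ and $\theta$ order $i,j$ in the same way. The Mallows model, $P_n(x\mid\theta)\propto\exp(-d_\tau(x,\theta)/\eta_n)$ on rankings, is one instance.

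**Example 2.2 (Affiliated signals).** The vectors $(x_{1,i},\dots,x_{N,i})\in\mathbb R^N$ are independent across items $i$. They have a common density $\psi$ that is MTP₂:
$$\psi(y)\psi(z)\le\psi(y\vee z)\,\psi(y\wedge z),$$
where $\vee,\wedge$ are the coordinatewise maximum and minimum. The model is *strict* if each two-agent marginal satisfies this inequality strictly at incomparable points. A Gaussian density is MTP₂ when its precision matrix has nonpositive off-diagonal entries, and it is then strict when all correlations are positive.

Our two conditions refer only to an agent's beliefs about her peers. Fix agent $n$ and her signal $x_n$, and put $r=\mathrm{ord}(x_n)$. The peers' *relative rankings* are
$$G=(G_{n'})_{n'\ne n},\qquad G_{n'}=\mathrm{ord}(x_{n'})\,r^{-1}.$$
Thus $G_{n'}(k)$ is the rank that peer $n'$ gives to the agent's $k$-th item.

For $k\in[M-1]$, the *alignment* $a\in\{-1,1\}^m$ has $a_{n'}=1$ exactly when $G_{n'}(k)<G_{n'}(k+1)$. The *magnitude* $\rho$ is the list of unordered pairs $\{G_{n'},G_{n'}t_k\}$. Together they determine $G$, and we write $G=G(\rho,a)$. Let $Q_k(\rho,a)$ be their joint probability given $x_n$.

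**Definition 2.3.** The structure is ***locally order consistent*** (LOC) at $x_n$ if
$$\sum_a h(a)\bigl(Q_k(\rho,a)-Q_k(\rho,-a)\bigr)\ge0 \tag{2}$$
for all $k$, all $\rho$, and all nondecreasing $h:\{-1,1\}^m\to\mathbb R$.

In words, take two items that the agent ranks consecutively. Given the magnitude, the set of peers who agree with her about them is stochastically larger than the set who disagree. It suffices to check (2) for indicators of upward-closed sets, since every nondecreasing $h$ is a constant plus a nonnegative combination of these.

**Definition 2.4.** The structure is ***pairwise order consistent*** (POC) at $x_n$ if, for each peer $n'$ and each pair with $x_{n,i}<x_{n,j}$, the conditional density of the peer's signal satisfies
$$p_{n'}(y\mid x_n)\ge p_{n'}(\sigma_{ij}y\mid x_n)\quad\text{for almost every }y\text{ with }y_i<y_j.$$
It is *strictly* POC if these inequalities are strict.

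When no signal is named, a condition is required for all agents and signals.

**Proposition 2.5.** *Strict Bayesian SOC models and affiliated models are LOC and POC. Strict models of either kind are strictly POC.*

The proof is in Appendix A. That strict Bayesian SOC implies strict POC is [6, Lemma 3.2].

**Example 2.6 (Two schools).** Take $N=4$, $M=2$ and Gaussian signals. Agents 1 and 2 have correlation close to one, as do agents 3 and 4. Give the remaining entries of the precision matrix a sufficiently small negative value. This is a strict affiliated model in which the two schools are nearly independent.

For agent 1, the margin $L=a_2+a_3+a_4$ equals $3$ or $-1$, each with probability close to $1/2$. Hence $\Pr[L=1]<\Pr[L=-1]$. Every strict Bayesian SOC model has $\Pr[L=1]\ge\Pr[L=-1]$ by [6, Lemma 3.8]. So no such model produces this distribution of rankings.

### 2.2 Mechanisms and Incentive Guarantees

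A strategy $\alpha_n$ maps signals to reports using private, independent randomness. For full rankings, the truthful strategy is $\mathrm{ord}$. A strategy is *index-equivariant* if $\alpha_n(x\circ\sigma)$ has the same law as $\alpha_n(x)\circ\sigma$ for every signal $x$ and permutation $\sigma$. A designer can enforce this by privately shuffling the item labels shown to each agent [6, Section 3.3].

A payment $U$ *weakly dominates* $U'$ if $\Pr[U\ge w]\ge\Pr[U'\ge w]$ for all $w$. It *strictly dominates* $U'$ if, in addition, their laws differ. For bounded payments, weak dominance is strict exactly when the means differ.

**Definition 2.7 ([15, 6]).** A mechanism is ***stochastically dominant truthful*** (SDT) if the following holds for every agent and signal, when peers are truthful. Conditional on the signal, the truthful payment strictly dominates the payment from any strategy that misreports there with positive probability.

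**Definition 2.8.** A mechanism for full rankings is ***jointly SDT*** if the following holds for every agent $n$, signal $x_n$, strategy $\alpha_n$, and index-equivariant peer strategies. Conditional on $x_n$, her payment under the truthful profile weakly dominates her payment under this profile. The dominance is strict except in two cases:

- she reports $\mathrm{ord}(x_n)$ with probability one, and every peer is truthful at almost every signal;
- she reports $\omega\circ\mathrm{ord}(x_n)$ with probability one, and every peer reverses her ranking at almost every signal.

Taking truthful peers shows that joint SDT implies SDT. Taking expectations shows that it implies strong truthfulness over index-equivariant profiles [6, Definition 2.9]: truth-telling maximizes each agent's ex ante payment, and only global reversal ties. For agreement scores some restriction on the peers is unavoidable, since a common constant report earns the maximum score.

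## 3 Agreement Mechanisms for Full Rankings

Given reports $\tilde r_1,\dots,\tilde r_N$, we consider two Kendall tau mechanisms.

- The *all-peer mechanism* of [6] pays $U_n=\sum_{n'\ne n}\tau(\tilde r_n,\tilde r_{n'})$.
- The *random-peer mechanism* draws $n'\ne n$ uniformly and pays $U_n=\tau(\tilde r_n,\tilde r_{n'})$.

Their expected payments agree up to the factor $m$.

More generally, a *monotone score* pays
$$U_n=\varphi\bigl((\tilde r_{n'}\tilde r_n^{-1})_{n'\ne n}\bigr),$$
where $\varphi:\mathfrak S_M^m\to\mathbb R$ is nonincreasing in each coordinate in the Bruhat order. Such a score ignores item labels, and it never falls when a peer exchanges two items so as to agree with the agent about them.

The all-peer payment is a monotone score. So is the Spearman score $-\sum_i(\tilde r_n(i)-\tilde r_{n'}(i))^2$. Any nondecreasing function of monotone scores, such as a weighted sum, median or minimum, is again monotone.

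Throughout this section, we write agent $n$'s report as $v^{-1}r$ with $r=\mathrm{ord}(x_n)$. Against truthful peers she receives $\varphi(Gv)$, where $v$ multiplies every coordinate. Truth-telling is $v=e$.

### 3.1 Unilateral Deviations

**Theorem 3.1.** *Fix any information structure, an agent $n$ and a signal $x_n$, and let the peers be truthful. Conditional on $x_n$, the following are equivalent.*

1. *The structure is LOC at $x_n$.*
2. *Under every monotone score, the truthful payment weakly dominates the payment from every other report.*
3. *Under every monotone score, no swap of two adjacent items in the true ranking raises the expected payment.*

*When these hold, a given monotone score makes truth-telling strictly dominate all misreports if and only if each of the $M-1$ adjacent swaps strictly lowers its expectation.*

**Proof overview.** We repair a misreport by repeatedly exchanging two items that are consecutive in the true ranking but reported in the wrong order. Lemma 3.2 shows that each repair helps. For the converse, Lemma 3.3 builds a score that detects any one violation of (2). Both lemmas are proved in Appendix B.

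**Lemma 3.2.** *Suppose LOC holds at $x_n$ and $v^{-1}(k)<v^{-1}(k+1)$. Then every monotone $\varphi$ satisfies*
$$\mathbb E[\varphi(Gv)\mid x_n]\ge\mathbb E[\varphi(Gt_kv)\mid x_n].$$

**Lemma 3.3.** *For every $k$, magnitude $\rho$ and upward-closed $E\subseteq\{-1,1\}^m$, there is a monotone $\varphi$ with*
$$\mathbb E[\varphi(G)-\varphi(Gt_k)\mid x_n]=\sum_{a\in E}\bigl(Q_k(\rho,a)-Q_k(\rho,-a)\bigr).$$

*Proof of Theorem 3.1.* Assume condition 1. If $v\ne e$, choose $k$ with $v^{-1}(k)>v^{-1}(k+1)$. Then $v'=t_kv$ has one fewer inversion and satisfies the hypothesis of Lemma 3.2. Replacing $v$ by $v'$ therefore does not lower the expected payment. After $\ell(v)$ steps we reach $e$, so
$$\mathbb E[\varphi(G)\mid x_n]\ge\mathbb E[\varphi(Gv)\mid x_n].$$
Applying this to the monotone scores $\mathbf 1[\varphi\ge w]$ gives condition 2. Condition 2 implies condition 3, and condition 3 implies condition 1 by Lemma 3.3.

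The last step of every nonempty correction path goes from some $t_k$ to $e$. If all such steps strictly raise the mean, every misreport is strictly dominated. The converse is immediate. Mixtures of reports inherit these conclusions. ∎

**Corollary 3.4.** *Under LOC, the all-peer Kendall tau mechanism is SDT if and only if $\sum_{n'\ne n}\mathbb E[a_{n'}\mid x_n]>0$ for all $n$, $x_n$ and $k$. In particular, it is SDT in every strict Bayesian SOC model and every strict affiliated model.*

*Proof.* For this score, $\varphi(G)-\varphi(Gt_k)=2\sum_{n'}a_{n'}$. Strict POC makes each $\mathbb E[a_{n'}\mid x_n]$ positive. Apply Theorem 3.1 and Proposition 2.5. ∎

The Bayesian SOC case is [6, Theorem 3.4]. Example 2.6 shows that the corollary is strictly more general.

### 3.2 Joint Deviations

**Theorem 3.5.** *For every strictly POC information structure, the random-peer Kendall tau mechanism is jointly SDT. In particular, this holds in all strict Bayesian SOC models and all strict affiliated models. Under POC alone, the weak dominance in Definition 2.8 still holds.*

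Taking expectations recovers the strong truthfulness of the all-peer mechanism [6, Theorem 3.10], now without conditional independence.

**Proof overview.** Given the sorted values of her signal, an equivariant peer can only apply a random permutation $u$ to her ranks. The distance between the two reports is then $\ell(uGv)$. A path of improving unilateral corrections cannot handle $u$ and $v$ together: the pair $(\omega,\omega)$ is far from $(e,e)$ and pays exactly as well. We instead count permutations through the dimension of a space of polynomials.

Let $B_d=\{g:\ell(g)\le d\}$.

**Lemma 3.6 (Two-sided rearrangement).** *Let $f:\mathfrak S_M\to\mathbb R$ be nonincreasing in the Bruhat order. For all $u,v\in\mathfrak S_M$ and integers $d\ge0$,*
$$\sum_{g:\ \ell(ugv)\le d}f(g)\ \le\ \sum_{g:\ \ell(g)\le d}f(g). \tag{3}$$
*If $f$ is strictly decreasing and equality holds for $d=0$ and $d=1$, then $u=v=e$ or $u=v=\omega$.*

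For $c\in\mathbb R^M$ with distinct entries, let $\mathcal F_d(c)$ be the space of functions on $\mathfrak S_M$ of the form
$$g\longmapsto q(c_{g(1)},\dots,c_{g(M)}),$$
where $q$ is a real polynomial of total degree at most $d$. The entries of $c$ need not be increasing, and this freedom is essential. The next lemma is proved in Appendix C.

**Lemma 3.7.** *For each such $c$, there are functions $(K_\pi)_{\pi\in\mathfrak S_M}$ on $\mathfrak S_M$ with two properties:*

1. *$K_\pi(\pi)\ne0$, and $K_\pi(g)=0$ unless $g\ge\pi$.*
2. *For every $d$, the family $(K_\pi)_{\pi\in B_d}$ is a basis of $\mathcal F_d(c)$.*

*Proof of Lemma 3.6.* For $X\subseteq\mathfrak S_M$, let $H_d(X,c)$ be the dimension of the restriction of $\mathcal F_d(c)$ to $X$. We make three observations.

First, the matrix $(K_\pi(g))_{\pi,g\in X\cap B_d}$, with indices listed by increasing $\ell$, is triangular with nonzero diagonal. Hence
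$$|X\cap B_d|\le H_d(X,c). \tag{4}$$

Second, if $A$ is a lower set and $\pi\notin A$, then $K_\pi$ vanishes on $A$. The restriction to $A$ is therefore spanned by the $K_\pi$ with $\pi\in A\cap B_d$. With (4), this gives
$$H_d(A,c)=|A\cap B_d|\qquad\text{for every }c\text{ with distinct entries}. \tag{5}$$

Third, the point $c\circ(ugv)$ is obtained from $(c\circ u)\circ g$ by permuting coordinates according to $v$. Permuting variables preserves degree, so
$$H_d(uXv,c)=H_d(X,c\circ u). \tag{6}$$

Combining (4), (6) and (5), every lower set $A$ satisfies
$$|uAv\cap B_d|\ \le\ H_d(uAv,c)\ =\ H_d(A,c\circ u)\ =\ |A\cap B_d|.$$
This is (3) for $f=\mathbf 1_A$. Any nonincreasing $f$ is a constant plus a nonnegative combination of such indicators. Constants contribute equally to both sides, so (3) follows.

Now let $f$ be strictly decreasing. For small $\varepsilon>0$, the function $f-\varepsilon\mathbf 1_{B_d}$ is still nonincreasing. Applying (3) to it shows that the gap in (3) for $f$ is at least
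$$\varepsilon\,\bigl|B_d\setminus u^{-1}B_dv^{-1}\bigr|.$$
Equality thus forces $u^{-1}B_dv^{-1}=B_d$. For $d=0$, this says $v=u^{-1}$. For $d=1$, it then says that each $vt_kv^{-1}$ is an adjacent transposition. So $|v(k+1)-v(k)|=1$ for all $k$, and $v$ is $e$ or $\omega$. ∎

*Proof of Theorem 3.5.* Fix $n$, $x_n$ and the drawn peer $n'$. Write the peer's signal as $z\circ s$, where $z$ is increasing and $s=\mathrm{ord}(x_{n'})$. Given $x_n$, the pair $(z,G_{n'})$ has joint density
$$f_z(g)=p_{n'}(z\circ g\circ r\mid x_n).$$

Suppose $k<l$ and $g(k)<g(l)$. Then $z\circ g\circ r$ agrees with $x_n$ on the order of the items $r^{-1}(k)$ and $r^{-1}(l)$. Replacing $g$ by $g\,(k\ l)$ exchanges these two entries. By POC, $f_z$ is therefore nonincreasing in the Bruhat order for almost every $z$. Under strict POC it is strictly decreasing.

By equivariance, the peer's report has the law of $us$, where $u$ is drawn from $\alpha_{n'}(z)$ independently of $s$. Agent $n$ reports $v^{-1}r$, where $v$ is independent of $(z,s,u)$ given $x_n$. The distance between their reports is $\ell(usr^{-1}v)=\ell(uG_{n'}v)$. By Lemma 3.6,
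$$\Pr[d_\tau(\tilde r_n,\tilde r_{n'})\le d\mid x_n]
=\int\mathbb E_{u,v}\Bigl[\sum_{g:\ \ell(ugv)\le d}f_z(g)\Bigr]dz
\ \le\ \int\sum_{g\in B_d}f_z(g)\,dz .$$
The right side is the same probability under truth-telling. Averaging over $n'$ proves weak dominance.

Suppose POC is strict and the two payment laws coincide. Then for every peer and almost every $z$, Lemma 3.6 gives $(u,v)\in\{(e,e),(\omega,\omega)\}$ with probability one. Since $u$ and $v$ are independent given $z$, they equal the same constant. The law of $v$ depends on neither $z$ nor $n'$, so this constant is common to all peers and almost all $z$. These are the two exceptions in Definition 2.8. ∎

### 3.3 Summing over Peers

For $N=2$ the two Kendall tau mechanisms coincide. For every larger $N$, Theorem 3.5 is false for the all-peer mechanism.

**Proposition 3.8.** *Let $N\ge3$ and $M\ge2$. Suppose agent $n$'s payment is a function of $(\tau(\tilde r_n,\tilde r_{n'}))_{n'\ne n}$ that is strictly increasing in each coordinate. Then in some Mallows model, her truthful payment does not weakly dominate her payment when all agents report uniformly at random.*

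*Proof.* She receives the lowest payment exactly when every peer reports $\omega\tilde r_n$. Independent uniform reports are index-equivariant, and under them this event has probability $(M!)^{-m}$.

In the Mallows model, let $\eta_n\to\infty$ and $\eta_{n'}\to0$ for all peers. Given $x_n$, the state becomes uniform and all truthful peers report it. The probability of the lowest payment under truth-telling thus tends to $1/M!$, which exceeds $(M!)^{-m}$. ∎

Capping the payment at its second-lowest value is a concave, nondecreasing utility. An agent with this utility strictly prefers the uninformative profile. Theorem 3.5 shows that this cannot happen under the random-peer mechanism.

## 4 Extensions

Proofs for this section are in Appendix D.

### 4.1 Subset Assignments

As in [6, Section 4.1], agent $n$ now ranks only an assigned set $S_n$. She is paid her Kendall tau score against one peer $n'$ on $S_n\cap S_{n'}$. A peer's strategy may use her whole signal, and we require equivariance only under permutations of her assigned items.

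**Theorem 4.1.** *An information structure is POC at $x_n$ if and only if the following holds for every peer $n'$ and all sets $S_n,S_{n'}$. Conditional on $x_n$, agent $n$'s payment when both agents are truthful weakly dominates her payment under any strategy of her own and any equivariant strategy of the peer.*

Weak dominance is preserved by mixtures. It therefore also holds when the assignments and the peer are drawn independently of signals and strategy randomness.

### 4.2 Bucket Orders and Other Targets

A *shape* is a nondecreasing surjection $\beta:[M]\to[L]$ with $L\ge2$. The bucket order of a ranking $r$ is $\beta\circ r$. The Kendall tau score of two bucket orders $b,b'$ is
$$\sum_{i<j}\operatorname{sgn}\bigl(b(j)-b(i)\bigr)\operatorname{sgn}\bigl(b'(j)-b'(i)\bigr).$$
The unilateral guarantee of [6, Theorem 4.3] holds under our weaker conditions.

**Corollary 4.2.** *Under LOC and strict POC, the all-peer Kendall tau mechanism is SDT for bucket orders of any fixed shapes $\beta_1,\dots,\beta_N$.*

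The joint guarantee fails even in expectation, because agents can hide their uncertain comparisons inside a bucket.

**Proposition 4.3.** *Suppose all agents have the same shape, and some bucket contains at least two items. In some strict Bayesian SOC model, an index-equivariant profile gives every agent a strictly higher expected Kendall tau score than truth-telling.*

**Other targets.** An *ordinal target* is a map $\Gamma$ from $\mathfrak S_M$ onto a set of reports. It is *neutral* if $\Gamma(r)=\Gamma(r')$ implies $\Gamma(r\sigma)=\Gamma(r'\sigma)$ for every relabeling $\sigma$. For example, any fixed partial order on the ranks, transferred to the items through $r$, is a neutral target.

**Theorem 4.4.** *Let $\Gamma$ be a nonconstant neutral target for agent $n$, and let the peers report any fixed functions of their rankings. Suppose one mechanism makes $\Gamma(\mathrm{ord}(x_n))$ her unique expected-payment maximizer at every signal of every strict Bayesian SOC model. Then $\Gamma$ is a bucket order: for some shape $\beta$,*
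$$\Gamma(r)=\Gamma(r')\iff\beta\circ r=\beta\circ r'.$$

With Corollary 4.2, this identifies exactly which neutral targets can be elicited throughout the Bayesian SOC class. For instance, when $M\ge3$ is odd, the identity of the median item alone cannot be.

## 5 Discussion and Future Work

Unilateral stochastic dominance needs neither a latent state nor the particular form of Kendall tau. It follows from a condition on items that the agent ranks consecutively. Joint dominance is more delicate. It holds for full rankings scored against one peer, and it can be lost by summing over peers or coarsening reports. A designer choosing between the two Kendall tau mechanisms thus trades the lower variance of averaging for protection against joint deviations under arbitrary increasing utilities.

Our necessity results concern classes of mechanisms: all monotone scores in Theorem 3.1, and all assignments in Theorem 4.1. We do not claim that LOC or POC is necessary for one fixed Kendall tau mechanism.

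We also leave one question open. Proposition 3.8 rules out a joint guarantee for the all-peer mechanism under concave utilities. We do not know whether one holds in Bayesian SOC models for all increasing convex utilities.

## References

1. R. Ahlswede and D. E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. *Z. Wahrsch. Verw. Gebiete* 43, 1978.
2. I. N. Bernstein, I. M. Gelfand and S. I. Gelfand. Schubert cells and cohomology of the spaces $G/P$. *Russian Math. Surveys* 28, 1973.
3. S. C. Billey. Kostant polynomials and the cohomology ring for $G/B$. *Duke Math. J.* 96, 1999.
4. A. Björner and F. Brenti. *Combinatorics of Coxeter Groups.* Springer, 2005.
5. J. B. Carrell. Some remarks on regular Weyl group orbits and the cohomology of Schubert varieties. *Contemp. Math.* 139, 1992.
6. Y. Chen, S. Feng, G. Schoenebeck and F.-Y. Yu. Information elicitation by ordinal agreement. arXiv:2611.08366, 2026.
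7. M. Hollander, F. Proschan and J. Sethuraman. Functions decreasing in transposition and their applications in ranking problems. *Ann. Statist.* 5, 1977.
8. R. Holley. Remarks on the FKG inequalities. *Comm. Math. Phys.* 36, 1974.
9. S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. *J. Multivariate Anal.* 10, 1980.
10. N. Lambert, D. Pennock and Y. Shoham. Eliciting properties of probability distributions. *ACM EC*, 2008.
11. N. Miller, P. Resnick and R. Zeckhauser. Eliciting informative feedback: the peer-prediction method. *Management Science* 51, 2005.
12. J. Morton, L. Pachter, A. Shiu, B. Sturmfels and O. Wienand. Convex rank tests and semigraphoids. *SIAM J. Discrete Math.* 23, 2009.
13. B. F. Schriever. An ordering for positive dependence. *Ann. Statist.* 15, 1987.
14. V. Shnayder, A. Agarwal, R. Frongillo and D. C. Parkes. Informed truthfulness in multi-task peer prediction. *ACM EC*, 2016.
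15. Y. Zhang, S. Xu, D. Pennock and G. Schoenebeck. Stochastically dominant peer prediction. *NeurIPS*, 2025. arXiv:2506.02259.

## Appendix

### A Proof of Proposition 2.5

Fix $n$, $x_n$ and a pair with $x_{n,i}<x_{n,j}$. Put $y_n=x_n$, and choose peer signals $y_{n'}$ with $y_{n',i}<y_{n',j}$. For $b\in\{-1,1\}^N$, let $W(b)$ be the joint density after $\sigma_{ij}$ is applied to each $y_l$ with $b_l=-1$. Write $b=(b_n,a)$. We claim that in both models, for almost every choice of peer signals,
$$\sum_ah(a)\bigl(W(1,a)-W(1,-a)\bigr)\ge0\quad\text{for all nondecreasing }h. \tag{7}$$

The claim gives both conditions. For LOC, let $i,j$ be the agent's $k$-th and $(k+1)$-st items, and integrate (7) over the peer signals with magnitude $\rho$. For POC, take $h(a)=\mathbf 1[a_{n'}=1]$ and integrate over the signals of the other peers.

**Bayesian SOC.** Let $p_l^{1}=P_l(y_l\mid\theta)$ and $p_l^{-1}=P_l(\sigma_{ij}y_l\mid\theta)$, where the superscripts are labels. Put $R_\theta(a)=\prod_{n'\ne n}p_{n'}^{a_{n'}}$. As in [6], pair each state with its swap. Exchangeability and relabeling invariance give
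$$W(1,a)=\int_{\theta_i<\theta_j}\bigl(p_n^{1}R_\theta(a)+p_n^{-1}R_\theta(-a)\bigr)\,d\mu .$$
Therefore
$$W(1,a)-W(1,-a)=\int_{\theta_i<\theta_j}(p_n^{1}-p_n^{-1})\bigl(R_\theta(a)-R_\theta(-a)\bigr)\,d\mu . \tag{8}$$

On this domain, $p_l^{1}>p_l^{-1}$ for every $l$. Exchanging the two weights of one peer lowers $\sum_ah(a)R_\theta(a)$ by $p_{n'}^{1}-p_{n'}^{-1}$ times a nonnegative combination of increments of $h$. Doing so for each peer in turn gives
$$\sum_ah(a)R_\theta(a)\ge\sum_ah(a)R_\theta(-a).$$
This proves (7). For the two-agent marginal with $a=1$, the integrand in (8) is positive and the domain has prior probability $1/2$. This gives strict POC.

**Affiliated signals.** Let $\zeta(b)\in\mathbb R^N$ have $l$-th entry $y_{l,i}$ if $b_l=1$, and $y_{l,j}$ otherwise. Then
$$W(b)=C\,\psi(\zeta(b))\,\psi(\zeta(-b)),$$
where $C\ge0$ collects the other items. The map $b\mapsto\zeta(b)$ exchanges $\vee$ and $\wedge$, while $b\mapsto\zeta(-b)$ preserves them. Hence
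$$W(-b)=W(b),\qquad W(b)W(b')\le W(b\vee b')W(b\wedge b').$$

For nonnegative weights satisfying the last inequality, the four functions theorem [1] states that
$$W(\mathcal A)W(\mathcal B)\le W(\mathcal A\vee\mathcal B)\,W(\mathcal A\wedge\mathcal B)$$
for all sets $\mathcal A,\mathcal B$. Here the weight of a set is the sum over its elements, and $\vee,\wedge$ act on all pairs of elements.

Let $E\subseteq\{-1,1\}^m$ be upward closed. Take $\mathcal A=\{1\}\times E^c$ and $\mathcal B=\{-1\}\times E$. Their joins lie in $\{1\}\times E$, and their meets lie in $\{-1\}\times E^c$. Put $s_\pm=W(\{\pm1\}\times E)$. By symmetry, the halves $b_n=1$ and $b_n=-1$ have the same total weight $Z$. Thus
$$(Z-s_+)s_-\le s_+(Z-s_-).$$
It follows that $s_-\le s_+$, which is also trivially true when $Z=0$. Since $s_-=\sum_{a\in E}W(1,-a)$, this is (7) for $h=\mathbf 1_E$, and hence for all nondecreasing $h$.

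In a strict model, each two-agent marginal of $\psi$ is positive. The joint density of two agents' signals is the product of this marginal over items. The strict inequality for the factors of $i$ and $j$ then gives strict POC. ∎

### B Proofs for Section 3.1

For a magnitude $\rho$, write its pairs as $\{\hat g_{n'},\hat g_{n'}t_k\}$ with $\hat g_{n'}(k)<\hat g_{n'}(k+1)$. The $n'$-th coordinate of $G(\rho,a)$ is $\hat g_{n'}$ if $a_{n'}=1$, and $\hat g_{n'}t_k$ otherwise. In particular,
$$G(\rho,a)t_k=G(\rho,-a).$$

*Proof of Lemma 3.2.* Put $k'=v^{-1}(k)$ and $l'=v^{-1}(k+1)$, so that $k'<l'$. Then
$$\hat g_{n'}t_kv=\hat g_{n'}v\,(k'\ l'),\qquad (\hat g_{n'}v)(k')<(\hat g_{n'}v)(l').$$
So $\hat g_{n'}v<\hat g_{n'}t_kv$ in the Bruhat order, and $h_\rho(a)=\varphi(G(\rho,a)v)$ is nondecreasing in $a$. By (2),
$$\mathbb E[\varphi(Gv)-\varphi(Gt_kv)\mid x_n]=\sum_\rho\sum_ah_\rho(a)\bigl(Q_k(\rho,a)-Q_k(\rho,-a)\bigr)\ge0. \qquad∎$$

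*Proof of Lemma 3.3.* Order $\mathfrak S_M^m$ coordinatewise, and define
$$I=\prod_{n'\ne n}\{g:g\le\hat g_{n'}t_k\},\qquad C=\{G(\rho,a):a\in\{-1,1\}^m\}\subseteq I.$$

Each factor of $I$ is invariant under $g\mapsto gt_k$. This is clear when $gt_k<g$, and it follows from (1) when $gt_k>g$. Since $C$ is also invariant under multiplying all coordinates by $t_k$, so is $I\setminus C$.

The lengths of $\hat g_{n'}$ and $\hat g_{n'}t_k$ differ by one, so no permutation lies strictly between them. Hence $C$ is upward closed within $I$, and $I\setminus C$ is a lower set. Within $C$, we have $G(\rho,a')\le G(\rho,a)$ exactly when $a'\ge a$. It follows that
$$J=(I\setminus C)\cup\{G(\rho,a):a\in E\}$$
is a lower set, so $\varphi=\mathbf 1_J$ is monotone.

In $\mathbb E[\varphi(G)-\varphi(Gt_k)\mid x_n]$, the contribution of $I\setminus C$ cancels by invariance. What remains is the stated sum. ∎

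### C Proof of Lemma 3.7

**An upper bound on the dimension.** Define polynomials in $\xi_1,\dots,\xi_M$ by $q_1(\xi_1)=\prod_{j=1}^M(\xi_1-c_j)$ and
$$q_{i+1}(\xi_1,\dots,\xi_{i+1})=\frac{q_i(\xi_1,\dots,\xi_{i-1},\xi_{i+1})-q_i(\xi_1,\dots,\xi_{i-1},\xi_i)}{\xi_{i+1}-\xi_i}.$$
By induction, $q_i$ has total degree $M-i+1$ and contains $\xi_i^{M-i+1}$ with coefficient one. Also by induction, it vanishes whenever its arguments are distinct entries of $c$.

On the points $c\circ g$, we may therefore replace $\xi_i^{M-i+1}$ by a combination of monomials in $\xi_1,\dots,\xi_i$ with smaller exponent of $\xi_i$ and no larger total degree. Each replacement lowers the exponent vector $(d_M,\dots,d_1)$ lexicographically, so repeated replacement terminates. Thus $\mathcal F_d(c)$ is spanned by the monomials with
$$0\le d_i\le M-i,\qquad \sum_id_i\le d.$$

The Lehmer code $d_i=|\{j>i:g(j)<g(i)\}|$ is a bijection from $B_d$ to these exponent vectors. Hence
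$$\dim\mathcal F_d(c)\le|B_d|. \tag{9}$$

Every function on a finite set of points is the restriction of a polynomial. The reduced monomials all have degree at most $\binom M2=\ell(\omega)$. So $\mathcal F_{\ell(\omega)}(c)$ contains every function on $\mathfrak S_M$.

**The triangular family.** For a function $F$ on $\mathfrak S_M$, define
$$(\partial_kF)(g)=\frac{F(g)-F(gt_k)}{c_{g(k)}-c_{g(k+1)}}.$$
If $F$ is represented by a polynomial $q$, the numerator is represented by $q$ minus its image under exchanging $\xi_k$ and $\xi_{k+1}$. This difference is divisible by $\xi_k-\xi_{k+1}$. Hence $\partial_k$ maps $\mathcal F_d(c)$ into $\mathcal F_{d-1}(c)$ for $d\ge1$.

We construct $K_\pi\in\mathcal F_{\ell(\pi)}(c)$ with property 1 by downward induction on $\ell(\pi)$. Let $K_\omega$ be the indicator of $\omega$. For $\pi\ne\omega$, choose $k$ with $\pi t_k>\pi$ and set
$$K_\pi=\partial_kK_{\pi t_k}\in\mathcal F_{\ell(\pi)}(c).$$
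Since $K_{\pi t_k}$ vanishes at $\pi$ but not at $\pi t_k$, we have $K_\pi(\pi)\ne0$.

Suppose $K_\pi(g)\ne0$. Then $\pi t_k\le g$ or $\pi t_k\le gt_k$. So $\pi$ lies below the larger of $g$ and $gt_k$. If that is $g$, then $\pi\le g$. If it is $gt_k$, then (1), applied to $\pi\le gt_k$, again gives $\pi\le g$. This proves property 1.

By triangularity, the $|B_d|$ functions $(K_\pi)_{\pi\in B_d}$ are linearly independent. They lie in $\mathcal F_d(c)$, so by (9) they form a basis. ∎

### D Proofs for Section 4

*Proof of Theorem 4.1.* Assume POC, and let $T=S_n\cap S_{n'}$. If $|T|\le1$, the score is zero. Otherwise identify $T$ with $[|T|]$, and let permutations of $T$ fix all other items.

Write the peer's signal as $z\circ s$, where $s$ permutes $T$ and $z$ is increasing on $T$. By equivariance, her report induces on $T$ a ranking distributed as $us$, where the law of $u$ depends only on $z$. Let $r$ and $v^{-1}r$ be the rankings of $T$ induced by agent $n$'s signal and report.

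As in the proof of Theorem 3.5, the function $f_z(g)=p_{n'}(z\circ g\circ r\mid x_n)$ is nonincreasing on $\mathfrak S_{|T|}$ for almost every $z$. With $g=sr^{-1}$, the distance on $T$ is $\ell(ugv)$. Lemma 3.6, integrated over $z$, $u$ and $v$, gives weak dominance.

Conversely, suppose POC fails for a peer $n'$ and a pair with $x_{n,i}<x_{n,j}$. Then the set
$$Y=\{y:y_i<y_j,\ p_{n'}(y\mid x_n)<p_{n'}(\sigma_{ij}y\mid x_n)\}$$
has positive measure. Assign $\{i,j\}$ to both agents. Let the peer reverse her comparison on $Y\cup\sigma_{ij}Y$ and be truthful elsewhere. This strategy is equivariant. It raises the probability of agreement with a truthful agent $n$ by
$$\int_Y\bigl(p_{n'}(\sigma_{ij}y\mid x_n)-p_{n'}(y\mid x_n)\bigr)\,dy>0.$$
So weak dominance fails. ∎

*Proof of Corollary 4.2.* For a relative ranking $g$, put
$$D(k,l)=\operatorname{sgn}\bigl(\beta_n(l)-\beta_n(k)\bigr),\qquad D'(k,l)=\operatorname{sgn}\bigl(\beta_{n'}(g(l))-\beta_{n'}(g(k))\bigr).$$
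The score against $n'$ is $\varphi_{n'}(g)=\sum_{k<l}D(k,l)D'(k,l)$. If $k<l$ and $g(k)<g(l)$, then
$$\varphi_{n'}(g)-\varphi_{n'}(g\,(k\ l))=2D(k,l)D'(k,l)+\sum_{j\ne k,l}\bigl(D(k,j)-D(l,j)\bigr)\bigl(D'(k,j)-D'(l,j)\bigr). \tag{10}$$
Every factor is nonnegative. So the total score is monotone, and Theorem 3.1 gives weak dominance.

For strictness, represent a misreport as $\beta_n\circ v^{-1}r$ with $\ell(v)$ minimal. Its correction path ends with a step from some $t_k$ to $e$. Then $v=v't_k$ with $\ell(v')<\ell(v)$. If $\beta_n(k)=\beta_n(k+1)$, then $v'$ would represent the same report. Hence $\beta_n(k)<\beta_n(k+1)$.

Let $f_{n'}$ be the law of $G_{n'}$ given $x_n$. The expected gain in the last step is
$$\sum_{n'\ne n}\ \sum_{g:\ g(k)<g(k+1)}\bigl(f_{n'}(g)-f_{n'}(gt_k)\bigr)\bigl(\varphi_{n'}(g)-\varphi_{n'}(gt_k)\bigr).$$
The first factor is positive by strict POC. By (10), the second is nonnegative, and it is positive when $g(k)=1$ and $g(k+1)=M$. The gain is therefore positive. ∎

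*Proof of Proposition 4.3.* Choose $k$ with $\beta(k)<\beta(k+1)$, and a permutation $u$ with $\beta(u(k))=\beta(u(k+1))$. Let $\theta$ be a uniform ranking. Let each agent independently observe $\theta$ or $t_k\theta$ with equal probability.

Under the equivariant strategy $x\mapsto\beta\circ u\circ x$, all reports coincide. Under truth-telling, any two reports differ with probability $1/2$. The vectors of pairwise signs of bucket orders of one shape all have the same norm. By Cauchy–Schwarz, distinct reports score strictly less than identical ones. So the deviation strictly raises every agent's expected score.

This signal distribution satisfies the SOC inequalities weakly, because $\{e,t_k\}$ is a lower set. Mix it with a Mallows distribution of weight $\varepsilon>0$. The result is a strict Bayesian SOC model, and the gain persists for small $\varepsilon$. ∎

*Proof of Theorem 4.4.* Let $\theta$ be a uniform ranking, and give the peers fixed Mallows distributions. Let $V(\gamma,\theta)$ be agent $n$'s expected payment for report $\gamma$ in state $\theta$. We vary only her own signal distribution, so $V$ stays fixed.

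Consider the convex set
$$\Omega=\Bigl\{y\in\mathbb R^M:\ \sum_iy_i=0,\ \ \sum_i|y_i|<1/M\Bigr\}.$$
For $y\in\Omega$ with distinct entries, let $c$ be its increasing rearrangement, and define
$$P_n(x\mid\theta)=\frac1{M!}\Bigl(1+\sum_ic_{x(i)}\theta(i)\Bigr),\qquad x\in\mathfrak S_M.$$
This is a positive probability distribution, invariant under common relabeling. Exchanging a pair $i,j$ on which $x$ and $\theta$ agree lowers it by
$$(c_{x(j)}-c_{x(i)})(\theta(j)-\theta(i))/M!>0.$$
The model is therefore strict Bayesian SOC.

At the signal $\mathrm{ord}(y)$, the posterior probability of $\theta$ is $(1+\langle y,\theta\rangle)/M!$. By hypothesis, $\Gamma(\mathrm{ord}(y))$ is the unique maximizer over $\gamma$ of
$$\sum_\theta V(\gamma,\theta)\bigl(1+\langle y,\theta\rangle\bigr).$$
For each $\gamma$, this expression is affine in $y$. So if two tie-free points of $\Omega$ have the same target, every tie-free point on the segment between them has that target too.

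Let $H=\{\pi:\Gamma(\pi)=\Gamma(e)\}$. By neutrality, $\Gamma(r')=\Gamma(r)$ if and only if $r'r^{-1}\in H$. In particular, $H$ is a subgroup.

For $\pi\in H$, choose points of $\Omega$ with rankings $e$ and $\pi$. Choose them generically, so that at most one pair of entries is tied at any point of the segment joining them. Along this segment, the ranking changes by steps $r\mapsto t_kr$ while the target stays constant. Each such $t_k$ lies in $H$, and $\pi$ is their product.

Thus $H$ is generated by the adjacent transpositions it contains. Define $\beta$ by placing ranks $k$ and $k+1$ in the same bucket exactly when $t_k\in H$. Then $H$ is the group of permutations within buckets, so $\Gamma(r)=\Gamma(r')$ if and only if $\beta\circ r=\beta\circ r'$. Since $\Gamma$ is nonconstant, there are at least two buckets. ∎
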